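\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=0.9cm}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ser}[1]{#1(\!(\Gamma)\!)}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\title[Prescribing class groups and simple modules]{Prescribing the class group and the simple modules of a simple Dedekind domain}
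\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smertnig proved that every abelian group $G$ is the class group of a simple Dedekind domain.
We determine how the simple modules of such a domain can be distributed among the classes.
A family of cardinals $(m_g)_{g\in G}$ occurs if and only if its support is nonempty and generates $G$ as a monoid.
The center and the cardinality of the domain can be prescribed at the same time.
We also show that every countable abelian group is the class group of a simple Dedekind domain that is finitely generated as a ring and has any given countable field as its center.
\end{abstract}

\maketitle

\section{Introduction}

Rings have an identity, domains may be noncommutative, and we do not count division rings among the Dedekind domains.
After showing that every abelian group $G$ is the class group of a commutative Dedekind domain \cite{Cl66}, Claborn turned to the finer question of how the prime ideals can be distributed among the classes \cite{Cl68}.
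This distribution governs the factorization of elements.
The possible distributions are known when $G$ is countably generated \cite{GHS96}, while the general case is recorded as open in \cite{CG23}; see also \cite[Section 3.7]{GHK06}.

A noncommutative Dedekind domain $T$ also has a class group $G(T)$, with $K_0(T)\cong G(T)\times\bZ$.
Levy and Robson asked which groups occur for simple rings \cite[Problem 54.7]{LR11}.
Smertnig \cite{Sm17} showed that all of them do: for every abelian group $G$, field $K$, and cardinal $\kappa$, some simple Dedekind domain is a $K$-algebra with class group $G$ and has at least $\kappa$ maximal right ideals in every class.
He points out that his method gives no upper bound for this number.
Vitas \cite{Vi24} studied skew Laurent series rings over commutative Dedekind domains.
Combined with Smertnig's construction, his results realize every $G$ by a simple Dedekind domain over which stably isomorphic finitely generated projective modules are isomorphic.

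In the noncommutative theory the role of the prime ideals is played by the isomorphism classes of simple modules.
The class in $G(T)$ of a maximal right ideal $I$ depends only on the module $T/I$, and we call it the \emph{class} of this simple module.
Our first theorem solves the distribution problem for simple Dedekind domains, with no restriction on the group or on the cardinals.

\begin{thm}\label{t-main}
Let $G$ be an abelian group, $(m_g)_{g\in G}$ a family of cardinals, $K$ a field, and $\kappa$ a cardinal.
Put $G_0=\{\,g\in G\mid m_g\ne0\,\}$.
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are a simple Dedekind domain $T$ with center $K$ and cardinality $\kappa$, and an isomorphism $G(T)\cong G$, such that for each $g\in G$ there are exactly $m_g$ isomorphism classes of simple right $T$-modules of class $g$.
\item The set $G_0$ is nonempty and generates $G$ as a monoid, and $\kappa\ge\aleph_0+|K|+\sum_{g}m_g$.
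\end{enumerate}
If these conditions hold, $T$ can be chosen so that each class in $G_0$ contains exactly $\kappa$ maximal right ideals, and so that stably isomorphic finitely generated projective $T$-modules are isomorphic.
\end{thm}

Taking all $m_g=1$ gives Smertnig's theorem, with ``exactly $\kappa$'' in place of ``at least $\kappa$'' for every infinite $\kappa\ge|G|+|K|$.
The answer differs sharply from the commutative one, where finitely many prime ideals force a trivial class group.
By Theorem~\ref{t-main}, the class groups of simple Dedekind domains with finitely many simple modules are exactly the finitely generated abelian groups.
With a single simple module they are exactly the finite cyclic groups; the trivial group is realized by the principal ideal domains of Cozzens \cite{Co70}.

Interest in simple Dedekind domains comes in part from finitely generated algebras: by Goodearl and Stafford \cite{GS05}, a noncommutative Dedekind domain that is affine over $\mathbb C$ is simple.
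Finitely generated groups $G$ are realized by rings of differential operators on curves over number fields \cite[Remark 1.2]{Sm17}, but the general constructions above use infinitely many indeterminates.
Our second theorem shows that finite generation imposes only the obvious restriction.

\begin{thm}\label{t-fg}
Let $G$ be an abelian group and $K$ a field.
There is a simple Dedekind domain $T$ with center $K$ and $G(T)\cong G$ which is finitely generated as a ring if and only if $G$ and $K$ are countable.
In that case $T$ can be chosen to have seven generators and infinitely many maximal right ideals in every class.
\end{thm}

As in \cite{Sm17}, we twist a commutative Dedekind domain by automorphisms without periodic prime ideals.
The construction has three parts.
\begin{enumerate}
\item We build a commutative Dedekind domain $R$ with class group $G$, and a torsion-free abelian group $\Gamma$ acting freely on its maximal ideals, with exactly $m_g$ orbits in the class $g$.
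\item For Theorem~\ref{t-main} we pass to Malcev--Neumann series over $R$.
A version of the Frobenius method for regular singular differential equations shows that every simple module is then induced from $R$.
\item For Theorem~\ref{t-fg} we enlarge $R$, without changing $K_0$, to a ring $B$ which is generated by the orbits of five elements under an automorphism $\sigma$.
Then we form $B[x,x^{-1};\sigma]$.
\end{enumerate}
Several ideas are borrowed.
Inverting linear polynomials to obtain dimension one is Claborn's device.
Lemma~\ref{l-residue} is an abstract form of a result of Vitas on skew Laurent series \cite[Proposition 3.1]{Vi24}; for Malcev--Neumann series over Noetherian rings see also \cite{MS93}.
Storing countably many elements in a single one, and recovering them with a shift, is familiar from the embedding theorem of B.\,H.~Neumann and H.~Neumann \cite{NN59}.
Section~\ref{s-background} collects the tools, and Section~\ref{s-main} contains the constructions.

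\begin{remark}
There are $2^{\aleph_0}$ countable abelian groups, and the class group is a Morita invariant.
So over every countable field, including $\bQ$, Theorem~\ref{t-fg} gives $2^{\aleph_0}$ affine simple Noetherian domains, no two of which are Morita equivalent.
All but countably many of them are not finitely presented.
An affine Noetherian algebra that is not finitely presented was constructed in positive characteristic by Resco and Small \cite{RS93}.
\end{remark}

\section{Background: class groups, valuations, and series rings}\label{s-background}

Modules are right modules unless we say otherwise, and fractional ideals are nonzero.

\subsection{Class groups and skew Laurent polynomial rings}
Let $T$ be a hereditary Noetherian domain which is not a division ring.
We use the following facts from \cite[Chapter 5]{MR01}.
Finitely generated torsion modules have finite length.
Finitely generated torsion-free modules are projective and are direct sums of right ideals; hence torsion-free modules are flat.
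If $T$ is simple, then it is a Dedekind domain.

The class group $G(T)$ is the kernel of the rank map $K_0(T)\to\bZ$.
A nonzero right ideal $I$ has the class $[I]=\langle I\rangle-\langle T\rangle$.
If $T$ is a Dedekind domain, every element of $G(T)$ has this form (see \cite[Section 2.2]{Sm17}).
By Schanuel's lemma,
\begin{equation}\label{e-schanuel}
[I]\text{ is the sum of the classes of the composition factors of }T/I.
\end{equation}
For a commutative Dedekind domain $R$ we identify $G(R)$ with the ideal class group $\cC(R)$.
Finitely generated projective $R$-modules are determined by their classes in $K_0(R)$.

\begin{prop}[{\cite[Sections 1.4 and 7.5, Theorem 12.5.6]{MR01}}]\label{p-laurent}
Let $B$ be a hereditary Noetherian domain with an automorphism $\sigma$.
Then $T=B[x,x^{-1};\sigma]$ is a Noetherian domain, and the following hold.
\begin{enumerate}
\item For every $T$-module $M$ there is an exact sequence $0\to M'\otimes_BT\to M\otimes_BT\to M\to0$, where $M'$ is the $B$-module $M$ twisted by $\sigma$.
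\item The sequence $K_0(B)\xrightarrow{\id-\sigma_*}K_0(B)\to K_0(T)\to0$ is exact.
\end{enumerate}
\end{prop}

\subsection{Residues of right ideals}
Let $R$ be a commutative Dedekind domain with quotient field $k$.
Let $Q$ be a division ring and $k\subset\cO\subset Q$ a local subring such that $k$ maps onto the residue division ring of $\cO$.
Write $\bar f\in k$ for the residue of $f\in\cO$.
For a right $R$-submodule $M\subset Q$, put $\overline M=\{\,\bar f\mid f\in M\cap\cO\,\}$.
This is an $R$-submodule of $k$.
We call $e\in\cO$ \emph{normed} if $\bar e=1$.
In that case $\overline{eM}=\overline M$.

\begin{lemma}\label{l-residue}
Let $R\subset T\subset Q$ be a subring with $\overline T=R$.
Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q^\times=\cO^\times T^\times$, and
\item if $\fa$ is a fractional ideal of $R$ and $M\subset Q$ is a right $T$-module with $\fa T\subset M$ and $\overline M\subset\fa$, then $M=\fa T$.
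\end{enumerate}
Then the following hold.
\begin{enumerate}
\item Every nonzero right ideal $I$ of $T$ has the form $I=e\fa T\cong\fa\otimes_RT$, with $\fa=\overline I\ne0$ and $e$ normed.
So $T$ is right Noetherian and right hereditary, and every finitely generated projective $T$-module is induced from a finitely generated projective $R$-module.
\item We have $\overline{\fa T}=\fa$ for every fractional ideal $\fa$.
If $I$ is a right ideal with $\overline I=R$, then $I=T$.
If $\fp$ is a maximal ideal of $R$, then $\fp T$ is a maximal right ideal of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (a), the ideal $\fa=\overline I$ is nonzero.
Choose $a_i\in\fa$ and $b_i\in\fa^{-1}$ with $\sum a_ib_i=1$, and $f_i\in I\cap\cO$ with $\bar f_i=a_i$.
Then $e=\sum f_ib_i$ is normed and $e\fa\subset I$.
Applying (b) to $M=e^{-1}I$ gives $I=e\fa T$.
Since $\fa$ is flat, $\fa\otimes_RT$ embeds in $\fa\otimes_RQ=Q$, so $\fa T\cong\fa\otimes_RT$.
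The last assertion follows because finitely generated projective modules over a right hereditary ring are direct sums of right ideals.

(2) From $\fa^{-1}\fa T=T$ we get $\fa^{-1}\overline{\fa T}\subset R$, and hence $\overline{\fa T}=\fa$.
If $\overline I=R$, then $I$ contains a normed element $e$.
By (b), $e^{-1}T=T$, so $I=T$.
Finally, if $I\supsetneq\fp T$ is a right ideal, then $\overline I\supsetneq\fp$ by (b), and so $I=T$.
\end{proof}

\subsection{Tensor products of valuations}\label{ss-tensor}
Let $\Omega$ be an algebraically closed field.
Let $(A_i)$ be a family of commutative $\Omega$-domains with $\bZ$-valued valuations $v_i$ that are trivial on $\Omega$.
Each $v_i$ defines a filtration of $A_i$, and we give $\bigotimes_iA_i$ the tensor product filtration.
A finite-dimensional subspace of $A_i$ has a basis adapted to the filtration, and such a basis extends to one of any larger finite-dimensional subspace.
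Products of adapted bases are again adapted.
Hence the associated graded ring of $\bigotimes_i A_i$ is $\bigotimes_i\operatorname{gr}A_i$, which is a domain because $\Omega$ is algebraically closed.
The filtration therefore defines a valuation $v=\bigotimes_iv_i$ extending all $v_i$.

This construction is compatible with passing to subalgebras of the $A_i$.
If all $v_i$ with $i\ne j$ are trivial, then
\begin{equation}\label{e-gauss}
v\Big(\sum_\mu f_\mu\otimes\mu\Big)=\min_\mu v_j(f_\mu)
\end{equation}
for $f_\mu\in A_j$ and linearly independent elements $\mu\in\bigotimes_{i\ne j}A_i$.

\subsection{Malcev--Neumann series}
Let a totally ordered, multiplicatively written abelian group $\Gamma$ act on a field $k$.
The series $f=\sum_\gamma f_\gamma t_\gamma$ with $f_\gamma\in k$ and well-ordered support form a division ring $\ser{k}$, in which $t_\alpha t_\beta=t_{\alpha\beta}$ and $t_\gamma r=\gamma(r)t_\gamma$ for $r\in k$.
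A well-ordered set of elements $\ge1$ generates a well-ordered submonoid of $\Gamma$.
If $h$ is supported on elements $>1$, then $(1-h)^{-1}=\sum_{n\ge0}h^n$, and each coefficient of this series is a finite sum.
For these facts see \cite[\S14]{La01}.
For $\fa\subset k$, we write $\ser{\fa}$ for the set of series with all coefficients in $\fa$.
We call a series \emph{normed} if it has the form $1-h$ with $h$ as above.

\section{Constructions and main results}\label{s-main}

\subsection{A free action on the prime ideals}

\begin{prop}\label{p-comm}
Let $G$ be an abelian group, $X$ a nonempty set, and $c\colon X\to G$ a map whose image generates $G$ as a monoid.
Let $K$ be a field and $\kappa\ge|K|+|X|$ an infinite cardinal.
Then there are a torsion-free abelian group $\Gamma$ and a free $\Gamma$-set $Y$ of indeterminates, both of cardinality $\kappa$, and a $\Gamma$-stable Dedekind domain $K\subset R\subset K(Y)$ with quotient field $K(Y)$, such that
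\begin{enumerate}
\item $\Gamma$ acts freely on the maximal ideals of $R$, with orbits indexed by $X$;
\item there is an isomorphism $\cC(R)\cong G$ under which the ideals in the orbit $\xi\in X$ have class $c(\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$ be an algebraic closure of $K$.
A \emph{system} consists of
\begin{itemize}
\item a torsion-free abelian group $\Gamma$ and free $\Gamma$-sets $Y$ and $P$, all of cardinality at most $\kappa$;
\item a $\Gamma$-invariant map $\pi\colon P\to X$;
\item valuations $v_p\colon\Omega(Y)^\times\to\bZ$ for $p\in P$, trivial on $\Omega$, such that $v_{\gamma p}(\gamma f)=v_p(f)$ and such that $\dv f=\sum_pv_p(f)p$ is a finite sum for every $f$.
\end{itemize}
Trivial and repeated valuations are allowed.
For $D=\sum n_pp\in\bZ^{(P)}$ put $c(D)=\sum n_pc(\pi(p))$, and put $\delta(f)=c(\dv f)$.
A system is \emph{good} if $\delta=0$, if $P$ contains a copy of $\Gamma\times X$ on which $\pi$ is the projection, and if for every $p$ outside this copy $v_p$ is the $h$-adic valuation of some irreducible $h\in\Omega[Y]$.
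An \emph{extension} of a system is a system that contains $\Gamma$, $Y$, and $P$, compatibly with the actions and with $\pi$, and in which each $f\in\Omega(Y)^\times$ has the same divisor as before.

\smallskip
\emph{Claim.} Every good system $(\Gamma,Y,P)$ has a good extension $(\Gamma',Y',P')$ such that
\begin{enumerate}[label=(\roman*)]
\item $P\subset\Gamma'\times X$;
\item every $D\in\bZ^{(P)}$ with $c(D)=0$ is the divisor of a variable in $Y'$;
\item if $a,b\in\Omega(Y)^\times$ have effective divisors with disjoint supports, then $\dv(a+by)=0$ for some $y\in Y'$ with $\dv y=0$.
\end{enumerate}

\emph{Step 1: merging orbits.}
Choose representatives $p_j$, $j\in J$, for the orbits in $P\smallsetminus(\Gamma\times X)$.
Let $\Theta$ be the free abelian group with basis $(\theta_j)_{j\in J}$.
Put
\[
\Gamma'=\Gamma\times\Theta,\qquad Y_1=\Theta\times Y,\qquad P_1=\Gamma'\times X.
\]
Identify $Y$ with $\{1\}\times Y$.
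Embed $P$ in $P_1$ by the identity on $\Gamma\times X$ and by $\gamma p_j\mapsto(\gamma\theta_j,\pi(p_j))$.
For $q\in P_1\smallsetminus P$, let $v_q$ be the trivial valuation of $\Omega(Y)$.
On $\Omega[Y_1]=\bigotimes_{\theta\in\Theta}\theta(\Omega[Y])$ define
\[
v'_q=\bigotimes_{\theta\in\Theta}\big(v_{\theta^{-1}q}\circ\theta^{-1}\big)\qquad(q\in P_1),
\]
as in Section~\ref{ss-tensor}.
This family is $\Gamma'$-equivariant, and $v'_q$ restricts to $v_q$ on $\Omega(Y)$.

We check that divisors are finite.
Let $f$ be a nonzero polynomial in the variables $\Theta_0\times Y_0$, where $\Theta_0$ and $Y_0$ are finite and $\Theta_0\neq\emptyset$.
Call $q\in P_1$ \emph{active} if $v_q$ is nontrivial on $\Omega[Y_0]$.
An $h$-adic valuation is nontrivial on $\Omega[Y_0]$ only if $h\in\Omega[Y_0]$.
Since $\Gamma$ acts freely on $Y$, each orbit $\Gamma p_j$ therefore has only finitely many active elements.

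Suppose that $\theta^{-1}q$ and $\theta'^{-1}q$ are both active, for distinct $\theta,\theta'\in\Theta_0$.
Both lie in $P$, so their $\Theta$-components belong to $\{1\}\cup\{\,\theta_j\mid j\in J\,\}$.
These components have quotient $\theta'\theta^{-1}\ne1$.
Hence one of the two elements lies in an orbit $\Gamma p_j$ for which $\theta_j$ occurs in $\theta'\theta^{-1}$.
This leaves finitely many possibilities for $q$.

For every other $q$, there is $\theta\in\Theta_0$ such that \eqref{e-gauss} applies and gives
\[
v'_q(f)=\min_\mu v_{\theta^{-1}q}(f_{\theta,\mu}).
\]
Here the $f_{\theta,\mu}\in\Omega[Y_0]$ are defined by $f=\sum_\mu\theta(f_{\theta,\mu})\mu$, with $\mu$ running over the monomials in the remaining variables.
There are finitely many nonzero $f_{\theta,\mu}$, so $v'_q(f)=0$ for almost all $q$.
We have obtained an extension satisfying (i), and we drop the primes from the notation $v'_q$.

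\emph{Step 2: realizing divisors.}
For each $D\in\bZ^{(P)}$ with $c(D)=0$, adjoin a free orbit of variables $y_{D,\gamma}$, $\gamma\in\Gamma'$.
Let $Y'$ be the enlarged set of variables.
Extend the valuations by $\dv y_{D,\gamma}=\gamma D$ and by the rule
\[
v_q\Big(\sum_\mu f_\mu\mu\Big)=\min_\mu\big(v_q(f_\mu)+v_q(\mu)\big),
\]
for $f_\mu\in\Omega(Y_1)$ and distinct monomials $\mu$ in the new variables.
This is again a system.
It satisfies (ii), and it satisfies (iii) with $y=y_{0,1}$.

\emph{Step 3: restoring $\delta=0$.}
The group $\Gamma'$ permutes the irreducible polynomials of $\Omega[Y']$, taken up to scalars.
It does so freely, because no $\gamma\ne1$ stabilizes a finite nonempty set of variables.
The function $\delta$ is constant on orbits.
For each orbit on which $\delta\ne0$, choose a representative $h$ and $\xi_1,\dots,\xi_r\in X$ with
\[
\delta(h)+c(\xi_1)+\dots+c(\xi_r)=0.
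\]
Add $r$ free orbits $\Gamma'q_1,\dots,\Gamma'q_r$ to $P_1$, where $\pi(q_i)=\xi_i$ and $v_{\gamma q_i}$ is the $\gamma h$-adic valuation.
The resulting system is good.

This step does not change the divisor of an element all of whose irreducible factors had $\delta=0$.
That covers the elements of $\Omega(Y)^\times$ and the variables $y_{D,\gamma}$.
It also covers the element $a+by$ in (iii), which had $\delta=0$ and is the product of an element of $\Omega(Y)^\times$ and a single irreducible polynomial.
The claim is proved.

\smallskip
Start with a free abelian group $\Gamma$ of rank $\kappa$, with $Y=\emptyset$, $P=\Gamma\times X$, and trivial valuations.
Apply the claim countably many times, and let $(\Gamma,Y,P)$ be the union.
Then $|\Gamma|=|Y|=\kappa$, and $\pi$ induces a bijection $P/\Gamma\to X$ by (i).
Put
\[
I(D)=\{\,f\in K(Y)^\times\mid\dv f\ge D\,\}\cup\{0\}\quad\text{for }D\in\bZ^{(P)},\qquad R=I(0).
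\]
By (ii) and (iii), we have:
\begin{enumerate}
\item[($\alpha$)] the divisors of elements of $K(Y)^\times$ are exactly the $D$ with $c(D)=0$;
\item[($\beta$)] nonzero elements $a,b\in R$ whose divisors have disjoint supports satisfy $aR+bR=R$.
\end{enumerate}

Let $D\in\bZ^{(P)}$.
The fibers of $\pi$ are infinite and $c(X)$ generates $G$ as a monoid.
So there are effective divisors $E_1,\dots,E_4$ with pairwise disjoint supports such that $D+E_1$, $D+E_2$, $-D+E_3$, $-D+E_4$ are the divisors of elements $f_1,\dots,f_4\in K(Y)^\times$.
Thus $D$ is the infimum of the divisors of the nonzero elements of $I(D)$.
In particular $I(D)\ne0$ for all $D$, which shows that $R$ has quotient field $K(Y)$.
Applying ($\beta$) to $f_1f_3$ and $f_2f_4$ gives $I(D)I(-D)=R$.
Together with the inclusions $I(D)I(D')\subset I(D+D')$, this shows that $D\mapsto I(D)$ is an injective homomorphism into the group of invertible fractional ideals.

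Let $\fa$ be a nonzero ideal of $R$, and let $D$ be the infimum of the divisors of its nonzero elements.
The ideal $\fb=\fa I(-D)$ lies in none of the prime ideals $I(p)$, $p\in P$.
Take $0\ne a\in\fb$.
By prime avoidance, some $0\ne b\in\fb$ has $v_p(b)=0$ for all $p$ in the support of $\dv a$.
Then $\fb=R$ by ($\beta$), so $\fa=I(D)$.
Hence $R$ is a Dedekind domain whose maximal ideals are the $I(p)$.
By ($\alpha$), the surjection $c\colon\bZ^{(P)}\to G$ induces the required isomorphism.
\end{proof}

Since a nonconstant rational function involves a finite nonempty set of variables, each element $\gamma\ne1$ of $\Gamma$ has fixed field $K$ in $K(Y)$.

\subsection{Prescribing the simple modules}
Let $R$ and $\Gamma$ be as in Proposition~\ref{p-comm}, put $k=K(Y)$, and fix a total order on the group $\Gamma$.
For fractional ideals $\fa$, $\fb$ and a series $f\in\ser{k}$, we have $f\fa\subset\ser{\fb}$ if and only if $f_\gamma\in\fb\,\gamma(\fa)^{-1}$ for all $\gamma$.
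The series $u$ with $u_\gamma\in\fb\,\gamma(\fb)^{-1}$ for all $\gamma$ form a subring $W_\fb$.
The geometric series shows that normed elements of $W_\fb$ are units of $W_\fb$.

The next lemma corresponds to solving a regular singular differential equation by starting from the largest root of the indicial equation.

\begin{lemma}\label{l-frobenius}
Let $\fa\subsetneq\fb$ be nonzero ideals of $R$, and let $e$ be a normed series with $e\fa\subset\ser{\fb}$.
Let $\xi\in X$ be an orbit containing a prime divisor of $\fc=\fa\fb^{-1}$.
Then there are a prime divisor $\fp$ of $\fc$ in the orbit $\xi$ and a normed series $u\in W_\fb$ such that $ue\fa\subset\ser{(\fp\fb)}$.
\end{lemma}

\begin{proof}
Fix $\fp_0$ in the orbit $\xi$.
As the action is free, only finitely many $\gamma$ satisfy $\gamma(\fp_0)\mid\fc$.
Let $\gamma_0$ be the least of them and put $\fp=\gamma_0(\fp_0)$.
For $\gamma>1$ we then have $\gamma^{-1}(\fp)\nmid\fc$, that is, $\gamma(\fc)+\fp=R$.
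Multiplying by $\fb\,\gamma(\fa)^{-1}$ gives
\begin{equation}\label{e-split}
\fb\,\gamma(\fb)^{-1}+\fp\fb\,\gamma(\fa)^{-1}=\fb\,\gamma(\fa)^{-1}\qquad(\gamma>1).
\end{equation}

Let $\Delta$ be the well-ordered monoid generated by the support of $e$.
We define $u$, with support in $\Delta$, by transfinite recursion, so that $u_\gamma\in\fb\,\gamma(\fb)^{-1}$ and $(ue)_\gamma\in\fp\fb\,\gamma(\fa)^{-1}$ for all $\gamma\in\Delta$.
For $\gamma=1$ take $u_1=1$; this is allowed because $\fa\subset\fp\fb$.
For $\gamma>1$ we have
\[
(ue)_\gamma=u_\gamma+\sum_{\alpha\beta=\gamma,\ \alpha<\gamma}u_\alpha\,\alpha(e_\beta).
\]
The sum is finite, and each of its terms lies in $\fb\,\alpha(\fb)^{-1}\cdot\alpha(\fb)\,\gamma(\fa)^{-1}=\fb\,\gamma(\fa)^{-1}$.
By \eqref{e-split}, a suitable $u_\gamma$ exists.
\end{proof}

To control the cardinality, we choose a division subring $Q\subset\ser{k}$ of cardinality $\kappa$, containing $k$ and all $t_\gamma$, with the following properties.
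\begin{enumerate}[label=(Q\arabic*),leftmargin=1.2cm]
\item For $f\in Q$ and a fractional ideal $\fa$, the sum $f_\fa$ of those terms of $f$ with $f_\gamma\in\fa$ lies in $Q$.
So does the sum of the terms with $f_\gamma\in\gamma(\fa)$.
\item Whenever $e\in Q$ in Lemma~\ref{l-frobenius}, the series $u$ can be chosen in $Q$.
\end{enumerate}
Since $R$ has only $\kappa$ fractional ideals, such a $Q$ is obtained by closing up under these operations countably many times.

\begin{thm}\label{t-series}
The ring $T=Q\cap\ser{R}$ is a simple Dedekind domain with center $K$ and cardinality $\kappa$.
\begin{enumerate}
\item For a maximal ideal $\fp$ of $R$, the module $T/\fp T$ is simple.
Two such modules are isomorphic if and only if the ideals lie in the same orbit, and every simple module is isomorphic to one of them.
\item If $I$ is a nonzero right ideal, the composition factors of $T/I$ can be arranged in any order.
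\item The map $K_0(R)\to K_0(T)$ is an isomorphism, and stably isomorphic finitely generated projective $T$-modules are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cO$ be the ring of series in $Q$ that are supported on elements $\ge1$, with $\bar f=f_1$.
Then $\overline T=R$, and condition (a) of Lemma~\ref{l-residue} holds because $t_\gamma\in T^\times$.
For a fractional ideal $\fa$ we have
\[
\fa T=Q\cap\ser{\fa}.
\]
Indeed, if $\sum a_ib_i=1$ with $a_i\in\fa$ and $b_i\in\fa^{-1}$, then every $f$ in the right-hand side equals $\sum a_i(b_if)$.

Let $M$ be as in condition (b), and let $f\in M$.
By (Q1), $f_\fa\in\fa T$, so $f-f_\fa\in M$.
None of the nonzero coefficients of $f-f_\fa$ lies in $\fa$.
If $f\ne f_\fa$, multiplying on the right by a suitable $t_\gamma$ gives an element of $M\cap\cO$ with residue outside $\fa$, which is impossible.
So (b) holds.
Writing coefficients on the right and using the second half of (Q1), we get the same conditions for left modules.
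By Lemma~\ref{l-residue}, $T$ is a hereditary Noetherian domain and each $\fp T$ is a maximal right ideal.

A nonzero two-sided ideal $J$ is stable under conjugation by the $t_\gamma$, so $\overline J$ is a nonzero $\Gamma$-stable ideal of $R$.
All orbits of maximal ideals are infinite, so $\overline J=R$ and $J=T$.
Thus $T$ is a simple Dedekind domain.
A series commuting with $R$ lies in $R$, because $\Gamma$ acts faithfully.
If it also commutes with all $t_\gamma$, it lies in $K$.
Hence the center is $K$.
Clearly $|T|=\kappa$.

(1), (2) Left multiplication by $t_\gamma$ induces an isomorphism $T/\fp T\to T/\gamma(\fp)T$.
Conversely, an isomorphism $T/\fq T\to T/\fp T$ yields $f\in T\smallsetminus\fp T$ with $f\fq\subset\fp T$.
Some coefficient $f_\gamma$ is not in $\fp$, and $f_\gamma\gamma(\fq)\subset\fp$.
So $\gamma(\fq)=\fp$.

We now prove the following statement by induction on $n$.
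\begin{quote}
Let $\fa\subset\fb$ be nonzero ideals with $\fa\fb^{-1}=\fp_1\cdots\fp_n$, where the $\fp_i$ are maximal ideals in any order.
Let $e\in Q$ be normed with $e\fa T\subset\fb T$.
Then $\fb T/e\fa T$ has a composition series whose factors, from the top, are $T/\fp_1T,\dots,T/\fp_nT$.
\end{quote}
Note that $u\fb T=\fb T$ for every normed $u\in W_\fb\cap Q$, since $u^{-1}$ also lies in $W_\fb\cap Q$.
This settles the case $n=0$, in which $e\in W_\fb$.

For $n>0$, apply Lemma~\ref{l-frobenius} and (Q2) to the orbit of $\fp_1$.
After interchanging two ideals of the same orbit, we may assume that $\fp=\fp_1$.
Left multiplication by $u$ gives $\fb T/e\fa T\cong\fb T/ue\fa T$, and we have $ue\fa T\subset\fp\fb T$.
Moreover
\[
\fb T/\fp\fb T\cong(\fb/\fp\fb)\otimes_RT\cong T/\fp T.
\]
The induction hypothesis, applied to $\fa\subset\fp\fb$ and $ue$, finishes the proof of the statement.

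Take $\fb=R$ and use Lemma~\ref{l-residue}(1).
We find that, for a nonzero right ideal $I$,
\begin{equation}\label{e-factors}
\overline I=\fp_1\cdots\fp_n\quad\Longrightarrow\quad T/I\text{ has the composition factors }T/\fp_1T,\dots,T/\fp_nT,
\end{equation}
in any prescribed order.
This proves (1) and (2).

(3) By (1), there is a unique additive function $\chi$ from modules of finite length to $\cC(R)$ with $\chi(T/\fp T)=[\fp]$.
By \eqref{e-factors}, $\chi(T/I)=[\overline I]$.
For $0\ne f\in T$, the ideal $\overline{fT}$ is generated by the lowest coefficient of $f$.
Hence $\chi(T/fT)=0$.

Let $D$ be the quotient division ring of $T$, and let $n\ge3$.
For finitely generated $T$-submodules $N,N'\subset D^n$ of rank $n$, put
\[
\chi(N,N')=\chi\big(N/(N\cap N')\big)-\chi\big(N'/(N\cap N')\big).
\]
This is invariant under $\GL_n(D)$, and $\chi(N,N')+\chi(N',N'')=\chi(N,N'')$.
So $g\mapsto\chi(T^n,gT^n)$ is a homomorphism $\GL_n(D)\to\cC(R)$.
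It vanishes on elementary matrices, which are commutators.
It vanishes on diagonal matrices, because $\chi(T/fT)=0$.
Therefore it is zero.

Suppose that $\fa T$ is stably free, where $\fa$ is a nonzero ideal of $R$.
Then $\fa T\oplus T^{n-1}=gT^n$ for some $n\ge3$ and $g\in\GL_n(D)$.
Thus $[\fa]=\chi(T^n,gT^n)=0$.
This shows that $K_0(R)\to K_0(T)$ is injective.
By Lemma~\ref{l-residue}(1), every finitely generated projective $T$-module is induced from $R$.
So the map is surjective, and stably isomorphic modules are induced from isomorphic $R$-modules.
\end{proof}

\subsection{Finite generation}\label{ss-fg}
In this subsection, $R$ is any countable commutative Dedekind domain that contains a field, and $k$ is its quotient field.
We fix an automorphism $\sigma$ of $R$ which has no finite orbit on the maximal ideals.
Then no nontrivial power of $\sigma$ fixes a nonzero proper ideal.

Take variables $y_i,z_i,s_i$ for $i\in\bZ$, ordered by
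\[
\cdots>y_i>z_i>s_i>y_{i+1}>z_{i+1}>s_{i+1}>\cdots,
\]
and let $F$ be the rational function field over $k$ in these variables.
Order the Laurent monomials lexicographically: a monomial is $>1$ if the largest variable occurring in it has positive exponent.
A nonzero polynomial $f$ has a leading monomial $\deg f$ and a leading coefficient $\lc f$.
Both maps extend multiplicatively to $F^\times$.

Call a polynomial over $R$ \emph{monic} if its leading coefficient is a unit of $R$.
For a set $V$ of variables, let $A_V$ be the localization of $R[V]$ at the monic polynomials.
We write $A$ if $V$ consists of all variables, and $A_{\ge i}$ if it consists of those of index at least $i$.
Nonzero elements of $A$ have their leading coefficients in $R$.
Extend $\sigma$ to $A$ and $F$ by raising all indices by one.

The second half of the next proof is the usual argument for Fatou's lemma on rational power series.

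\begin{lemma}\label{l-fatou}
For every $f\in F\smallsetminus A$ there is $h\in A$ with $\lc(f-h)\notin R$.
\end{lemma}

\begin{proof}
We prove the corresponding statement for $k(V)$ and $A_V$ by induction on the finite set $V$.
The case $V=\emptyset$ is clear.
Let $\eta$ be the largest variable of $V$, and put $V'=V\smallsetminus\{\eta\}$ and $A'=A_{V'}$.
Expand $f\in k(V)$ as $\sum_{n\le n_0}f_n\eta^n$ with $f_n\in k(V')$.

Suppose that some $f_n$ is not in $A'$, and take $n$ maximal.
Choose $h'\in A'$ with $\lc(f_n-h')\notin R$.
Then $h=\sum_{m>n}f_m\eta^m+h'\eta^n$ has the required property.

Otherwise, consider the $A'[\eta]$-submodule $N$ of $A'(\!(\eta^{-1})\!)/A'[\eta]$ generated by $f$.
Since $f$ is rational, $N$ spans a finite-dimensional $k(V')$-space.
Hence finitely many coefficient maps embed $N$ in some $A'^d$.
As $A'$ is Noetherian, $N$ is a finitely generated $A'$-module.
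So there is $g=\eta^m+g_{m-1}\eta^{m-1}+\dots+g_0\in A'[\eta]$ with $gf\in A'[\eta]$.
The element $g$ is a quotient of monic polynomials, and therefore $f\in A_V$.
\end{proof}

The following lemma is the source of finite generation.
It stores all elements of $R$, and the inverses of all monic polynomials, in the single variable $y_0$.

\begin{lemma}\label{l-code}
There are commuting $R$-algebra automorphisms $\tau_m$ of $A$, for $m\in\bZ$, such that
\begin{enumerate}
\item $\tau_m^2=\id$ and $\sigma\tau_m=\tau_{m+1}\sigma$;
\item $\tau_m$ fixes all $s_i$, preserves $\deg$, and preserves $\lc$ up to sign;
\item no proper subring of $A$ contains $y_0,z_0,s_0,(1-2z_0)^{-1}$ and is stable under $\sigma$, $\sigma^{-1}$, and $\tau_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $1-2z_0$ is monic, as $R$ contains a field.
Given elements $d_1,d_2,\ldots\in A_{\ge1}$, put $d_N=0$ for $N\le0$ and define
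\[
\tau_m(s_i)=s_i,\qquad
\tau_m(z_i)=\begin{cases}1-z_i&\text{if }i=m,\\ z_i&\text{if }i\ne m,\end{cases}
\qquad
\tau_m(y_i)=y_i+\sigma^i(d_{m-i}).
\]
The image of each variable has that variable as its degree and has leading coefficient $\pm1$.
Hence these formulas define $R$-algebra endomorphisms of $A$ which satisfy (2) and $\sigma\tau_m=\tau_{m+1}\sigma$.
Each $A_{\ge i}$ is stable under $\tau_m$.
The restriction of $\tau_m$ to $A_{\ge i}$ depends only on the $d_N$ with $N\le m-i$, and it is the identity if $m<i$.

Let $f_1,f_2,\dots$ be a list of all elements of $R$ and all monic polynomials in the variables of positive index.
We choose $d_N$ recursively, together with elements $w_N\in y_0+A_{\ge1}$, so that the following holds.
\begin{quote}
$(*_N)$\quad On $A_{\ge0}$, the maps $\tau_m$ with $m\le N$ commute, square to the identity, and fix $w_N$.
\end{quote}
Condition $(*_0)$ holds with $w_0=y_0$.
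Let $N\ge1$, and suppose that $d_1,\dots,d_{N-1}$ and $w_{N-1}$ have been chosen so that $(*_{N-1})$ holds.
The restrictions to $A_{\ge1}$ of the $\tau_m$ with $m\le N$ are already determined.
Conjugating $(*_{N-1})$ by $\sigma$ shows that they commute and square to the identity.
Those with $m\le0$ are trivial, so these restrictions generate a finite group $\Lambda_N$.
Put
\[
g_N=\begin{cases}f_N&\text{if }f_N\in R,\\ \prod_{\lambda\in\Lambda_N}\lambda(f_N)^{-1}&\text{otherwise.}\end{cases}
\]
Then $g_N\in A_{\ge1}$ is fixed by $\Lambda_N$.
Define
\[
w_N=w_{N-1}-z_Ng_N,\qquad h_N=w_N-y_0\in A_{\ge1},\qquad d_N=h_N-\tau_N(h_N).
\]
For $m<N$, the map $\tau_m$ fixes $w_{N-1}$, $z_N$, and $g_N$, and hence $w_N$.
Also $\tau_N(w_N)=y_0+d_N+\tau_N(h_N)=w_N$.
The quotient field of $A_{\ge0}$ is generated by $A_{\ge1}$, $z_0$, $s_0$, and $w_N$.
On each of these, the $\tau_m$ with $m\le N$ commute and square to the identity.
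So $(*_N)$ holds.

Now all $\tau_m$ commute and square to the identity on $A_{\ge0}$.
Conjugating by powers of $\sigma$ gives the same on $A$.

Let $A'$ be a subring with the properties in (3).
It is stable under all $\tau_m$, and it contains all variables and all $(1-2z_N)^{-1}$.
Applying $\tau_N$ to $w_{N-1}=w_N+z_Ng_N$ gives
\[
\tau_N(w_{N-1})-w_{N-1}=(1-2z_N)g_N.
\]
So $w_{N-1}\in A'$ implies $g_N\in A'$, and then $w_N\in A'$.
By induction, $A'$ contains every $g_N$.
It therefore contains $R$ and all polynomials over $R$.
If $f_N\notin R$, it contains $f_N^{-1}=g_N\prod_{\lambda\ne1}\lambda(f_N)$.
Every monic polynomial is the image under a power of $\sigma$ of one in the list.
Hence $A'=A$.
\end{proof}

Let $B$ be the crossed product obtained from $A$ by adjoining elements $t_i$, $i\in\bZ$, with
\[
t_it_j=t_jt_i,\qquad t_i^2=s_i,\qquad ft_i=t_i\tau_i(f)\quad(f\in A).
\]
It is a free $A$-module on the products $t_I=\prod_{i\in I}t_i$, where $I\subset\bZ$ is finite.
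Let $Q=\bigoplus_It_IF$ be defined in the same way over $F$.
The field $k$ is central in $Q$.
We extend $\sigma$ to $B$ and $Q$ by $\sigma(t_i)=t_{i+1}$.
With $\tau_L=\prod_{i\in L}\tau_i$ and $s_I=\prod_{i\in I}s_i$, we have
\begin{equation}\label{e-mult}
t_If\cdot t_L=t_{I\triangle L}\,s_{I\cap L}\,\tau_L(f)\qquad(f\in F).
\end{equation}

Allow half-integer exponents in monomials, and put $\deg(t_If)=s_I^{1/2}\deg f$.
The nonzero terms of an element $b=\sum t_Ib_I\ne0$ have distinct degrees.
If $t_Ib_I$ has the largest degree, put $\deg b=\deg(t_Ib_I)$ and $\lc b=\lc b_I$.
By \eqref{e-mult} and Lemma~\ref{l-code}(2), $\deg$ is multiplicative and $\lc$ is multiplicative up to sign.
So $Q$ is a domain.
For finite $J\subset\bZ$, the subring $Q_J=\bigoplus_{I\subset J}t_IF$ is finite-dimensional over $F$ and is therefore a division ring.
Thus $Q$ is a division ring.
Clearing denominators shows that it is the quotient division ring of $B$, and that every nonzero right ideal of $B$ meets $A\smallsetminus\{0\}$.

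Let $\cO\subset Q$ consist of $0$ and the elements of degree at most $1$.
This is a local ring with residue field $k$, and the residue of an element of degree $1$ is its leading coefficient.

\begin{prop}\label{p-B}
The ring $B$ is a hereditary Noetherian domain to which Lemma~\ref{l-residue} applies.
The map $K_0(R)\to K_0(B)$ is an isomorphism.
No simple $B$-module is isomorphic to its twist by $\sigma^n$ with $n\ne0$.
\end{prop}

\begin{proof}
We have $\overline B=R$.
Condition (a) of Lemma~\ref{l-residue} holds because the monomials in the $y_i,z_i,t_i$ are units of $B$ and realize all degrees.
Let $M$ be as in (b).
Multiplying by such monomials, we see that all leading coefficients of nonzero elements of $M$ lie in $\fa$.
Let $f\in M$ and $r\in\fa^{-1}$, and suppose that $rf\notin B$.
Applying Lemma~\ref{l-fatou} to each coordinate, we find $h\in B$ such that every nonzero coordinate of $rf-h\neq0$ has its leading coefficient outside $R$.
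Thus $\lc(rf-h)\notin R$.
But $\fa(rf-h)\subset M$, so $\fa\lc(rf-h)\subset\fa$, a contradiction.
Hence $\fa^{-1}f\subset B$ and $f\in\fa B$, which proves (b).

The same argument applies to left modules, and to $A\subset F$.
So $B$ is a hereditary Noetherian domain, $A$ is a Dedekind domain, and $K_0(R)\to K_0(B)$ is surjective.

For injectivity we use determinants.
Let $J\subset\bZ$ be finite and put $d=2^{|J|}$.
For $g\in\GL_n(Q_J)$, let $\det g\in F^\times$ be the determinant of left multiplication by $g$ on the right $F$-space $Q_J^n$.
We claim that
\begin{equation}\label{e-det}
\lc(\det b)=\pm(\lc b)^d\qquad(b\in Q_J^\times).
\end{equation}
Write $b=\sum t_Ib_I$, with leading term $t_{I_0}b_{I_0}$.
By \eqref{e-mult}, the matrix of $b$ has the entry $s_{I\cap L}\tau_L(b_I)$ in position $(I\triangle L,L)$.
If nonzero, this entry has degree $\deg(t_Ib_I)\deg(t_L)/\deg(t_{I\triangle L})$.
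In the expansion of the determinant, a nonzero term belonging to a permutation $\rho$ of the subsets of $J$ therefore has degree
\[
\prod_{L\subset J}\deg\big(t_{\rho(L)\triangle L}\,b_{\rho(L)\triangle L}\big).
\]
The maximum is attained only for $\rho(L)=I_0\triangle L$.
This proves \eqref{e-det}.
The group $\GL_n(Q_J)$ is generated by diagonal matrices and by elementary matrices, and the latter act unipotently.
So for every $g\in\GL_n(Q_J)$ there is $r\in k^\times$ with $\lc(\det g)=\pm r^d$.

Suppose now that $\fa B$ is stably free, where $\fa$ is a nonzero ideal of $R$.
Then $\fa B\oplus B^{n-1}=gB^n$ for some $n$ and $g\in\GL_n(Q)$.
Choose $J$ with $g\in\GL_n(Q_J)$ and put $B_J=B\cap Q_J$.
Intersecting with $Q_J^n$ gives $\fa B_J\oplus B_J^{n-1}=gB_J^n$.
Since $B_J$ is free of rank $d$ over $A$, it follows that $\fa^dA=(\det g)A$.
Taking residues gives $\fa^d=\lc(\det g)R=(rR)^d$.
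The group of fractional ideals of $R$ is torsion-free, so $\fa=rR$.
Thus $K_0(R)\to K_0(B)$ is injective.

Finally, let $S=B/I$ be a simple module.
As $I\cap A\ne0$, the module $S$ has an $A$-submodule $S_0\cong A/\fq$, with $\fq$ a maximal ideal of $A$.
Then $S=\sum_LS_0t_L$ is a semisimple $A$-module, and its simple summands have the annihilators $\tau_L(\fq)$.
By Lemma~\ref{l-code}(2), these annihilators all have the same residue ideal $\overline\fq$.
This ideal is therefore an invariant of $S$.
It is nonzero and proper by Lemma~\ref{l-residue}, applied to $A$.
Twisting $S$ by $\sigma^n$ replaces it with $\sigma^{\pm n}(\overline\fq)$, which differs from $\overline\fq$ if $n\ne0$.
\end{proof}

\begin{thm}\label{t-affine}
The ring $T=B[x,x^{-1};\sigma]$ is a simple Dedekind domain which is generated as a ring by
\[
x,\quad x^{-1},\quad t_0,\quad t_0^{-1},\quad y_0,\quad z_0,\quad(1-2z_0)^{-1}.
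\]
Its center is the fixed ring $R^\sigma$.
The map $[\fa]\mapsto[\fa T]$ induces an isomorphism
\[
\cC(R)/(\id-\sigma_*)\cC(R)\cong G(T).
\]
The right ideals $\fp T$, for maximal ideals $\fp$ of $R$, are maximal and pairwise distinct.
\end{thm}

\begin{proof}
Let $T'$ be the subring generated by the seven elements.
Then $T'\cap A$ contains $s_0=t_0^2$.
It is stable under $\sigma^{\pm1}$ and $\tau_0$, which are conjugation by $x^{\pm1}$ and $t_0$.
By Lemma~\ref{l-code}(3), $A\subset T'$.
Since $t_i=x^it_0x^{-i}$, we get $T'=T$.

Let $S$ be a simple $B$-module.
By Proposition~\ref{p-B}, $S\otimes_BT=\bigoplus_nS\otimes x^n$ is a direct sum of pairwise non-isomorphic simple $B$-modules, and $x$ permutes these transitively.
So $S\otimes_BT$ is a simple $T$-module.
It has projective dimension at most one, because $T$ is free over $B$.
Taking $S=B/\fp B$ shows that $\fp T$ is maximal.
These right ideals are distinct since $\fp T\cap B=\fp B$ has residue ideal $\fp$.

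Let $M$ be a finitely generated $T$-module, and let $M_0$ be its $B$-torsion submodule.
This is a $T$-submodule, and it is finitely generated because $T$ is Noetherian.
Hence it is a quotient of $N\otimes_BT$ for a $B$-module $N$ of finite length.
So $M_0$ has finite length, with composition factors of the form $S\otimes_BT$, and its projective dimension is at most one.
The module $M/M_0$ is torsion-free, hence flat, over $B$.
By Proposition~\ref{p-laurent}(1) it has flat dimension at most one over $T$.
Being finitely generated, it has projective dimension at most one.
Thus $T$ is right hereditary.
As it is Noetherian on both sides, it is also left hereditary.

Let $J$ be a nonzero ideal of $T$.
Choose $0\ne f=\sum f_nx^n\in J$ with as few terms as possible and with $f_0\ne0$.
For $r\in R$, the element
\[
rf-fr=\sum_nf_n\big(r-\sigma^n(r)\big)x^n
\]
has fewer terms, so it is zero.
Since $\sigma$ has infinite order on $R$, we get $f\in B$.
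Hence $\overline{J\cap B}$ is a nonzero $\sigma$-stable ideal of $R$, and so it equals $R$.
By Lemma~\ref{l-residue}(2), $J=T$.
Thus $T$ is a simple Dedekind domain.

The same formula shows that central elements lie in $B$.
They are fixed by $\sigma$, so they involve none of the $y_i,z_i,s_i,t_i$ and lie in $R^\sigma$.
Conversely, $R^\sigma$ is central.
The description of $G(T)$ follows from Propositions~\ref{p-laurent}(2) and~\ref{p-B}, since the isomorphism $K_0(R)\cong K_0(B)$ respects ranks and the action of $\sigma$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t-main}]
(a)$\Rightarrow$(b):
Simple modules exist, so $G_0\ne\emptyset$.
Every class is represented by a nonzero right ideal, so $G_0$ generates $G$ as a monoid by \eqref{e-schanuel}.
The domain $T$ is infinite and contains $K$.
Being Noetherian, it has at most $|T|$ right ideals, and so $\sum_gm_g\le\kappa$.

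(b)$\Rightarrow$(a):
Choose a set $X$ and a map $c\colon X\to G$ with $|c^{-1}(g)|=m_g$ for all $g$.
Apply Proposition~\ref{p-comm} and Theorem~\ref{t-series}.
We obtain a simple Dedekind domain $T$ with center $K$, cardinality $\kappa$, and $G(T)\cong\cC(R)\cong G$, over which stably isomorphic finitely generated projective modules are isomorphic.
Its simple modules are indexed by $X$, and the one with index $\xi$ has class $c(\xi)$.
The $\kappa$ ideals $\fp$ in the orbit $\xi$ give distinct maximal right ideals $\fp T$ of this class.
Since $T$ has at most $\kappa$ right ideals, each class in $G_0$ contains exactly $\kappa$ maximal right ideals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-fg}]
A finitely generated ring is countable, and so are its center and its Grothendieck group.
Conversely, let $G$ and $K$ be countable.
Apply Proposition~\ref{p-comm} with $X=G$, $c=\id_G$, and $\kappa=\aleph_0$, and choose $\sigma\in\Gamma\smallsetminus\{1\}$.
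Then $R$ is countable and has infinitely many maximal ideals in each class.
The automorphism $\sigma$ has no finite orbit on the maximal ideals, acts trivially on $\cC(R)\cong G$, and has fixed ring $K$.
Theorem~\ref{t-affine} gives the required domain.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The domains of Theorem~\ref{t-series} have the same factorization theory as their commutative counterparts.
Send $0\ne f\in T$ to the sequence $\theta(f)$ of the classes of the composition factors of $T/fT$.
This is a homomorphism to the monoid $\mathcal B(G_0)$ of zero-sum sequences over $G_0$.
It is surjective already on $R\smallsetminus\{0\}$, and only units map to the empty sequence.

Suppose that $\theta(f)=S_1S_2$ in $\mathcal B(G_0)$.
Theorem~\ref{t-series}(2) gives a right ideal $I\supset fT$ such that the classes of the composition factors of $T/I$ form $S_1$.
Then $[I]=0$, so $I=f_1T$ by Theorem~\ref{t-series}(3).
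Hence $f=f_1f_2$ with $\theta(f_i)=S_i$, and $\theta$ is a transfer homomorphism.
For bounded hereditary Noetherian prime rings in which stably free right ideals are free, a transfer homomorphism of this kind is due to Smertnig \cite[Theorem 4.4]{Sm19}.

\item We do not know which distributions in Theorem~\ref{t-main} can be realized by finitely generated rings.
Suppose that $T$ has finitely many simple modules, and choose $f\ne0$ such that all of them are quotients of $T/fT$.
The subring $U$ of the quotient division ring generated by $T$ and $f^{-1}$ is flat over $T$, and $(T/fT)\otimes_TU=0$.
So $M\otimes_TU=0$ for every module $M$ of finite length, and $U$ is the whole quotient division ring.
A finitely generated $T$ with finitely many simple modules would therefore give an infinite division ring which is finitely generated as a ring.
For the problem of finitely generated division algebras see \cite{GL26}, and the recent preprint \cite{OA26}, which concerns generation over the center.
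Theorem~\ref{t-fg} also leaves open which class groups occur for affine algebras over an uncountable field.
\end{enumerate}
\end{remark}

\end{document}
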